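\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Controlled $KK$-theory, and the failure of the dimension-free UCT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Milnor sequence of Willett and Yu turns the UCT problem into a
vanishing problem for controlled $KK$-groups. One might hope to obtain
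the vanishing by applying nuclearity a fixed number of times, with a
fixed accuracy. We show that this is impossible. For any prescribed
height and accuracy, we construct a tower of approximate diagonals in a
matrix algebra along which controlled $K$-homology retains infinite
rank, and along which a class with coefficients in a $C^*$-algebra with
zero $K$-theory survives.

The main ingredient is a way to make the tensor product of two
representations of a property (T) group act locally on an arbitrarily
long chain of finite-dimensional spaces. Our results do not decide the
UCT problem itself.
\end{abstract}

\tableofcontents

\section{Introduction}

The universal coefficient theorem (UCT) of Rosenberg and Schochet
\cite{RS} computes $KK(A,B)$ from the $K$-theory of $A$ and $B$. It holds
for a separable $C^*$-algebra $A$ exactly when $KK(A,B)=0$ for all
separable $B$ with $K_*(B)=0$. Whether it holds for all separable nuclear
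$C^*$-algebras is a central open problem; see \cite[Section 3]{STW} for
this characterization and a survey.

Willett and Yu \cite{WY} approach the problem through controlled
$KK$-groups, each of which involves only a finite subset of $A$ and a
tolerance. In \cite{WY2} they use these groups to prove the UCT for
$C^*$-algebras of finite complexity. Nuclearity can also be expressed
through finite subsets and tolerances. It is therefore natural to try to
deduce the vanishing of controlled groups directly from nuclearity, by
estimates that do not involve the sizes of the sets concerned.

Our goal is to show that no such estimates exist, however many times
nuclearity is applied. We do not obtain a nuclear $C^*$-algebra that
fails the UCT. We obtain counterexamples of every finite height and every
accuracy, and they do not fit together into one of infinite height.

\subsection{Controlled $KK$-theory and towers of diagonals}\label{intro1}

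We first recall the groups from \cite[Section 1.1]{WY}. Let $A$ be
separable, unital and nuclear, and let $B$ be separable. An infinite
multiple of a faithful unital representation places $A$ inside
$M(\K)\subseteq M(B\otimes\K)$, and hence diagonally inside
$M_2(M(B\otimes\K))$. Put $e=\mathrm{diag}(1,0)$. For a finite set
$X\subseteq A$ and $\epsilon>0$, let $\PP_\epsilon(X,B)$ be the space of
projections $p\in M_2(M(B\otimes\K))$ such that
\[
p-e\in M_2(B\otimes\K)\quad\text{and}\quad
\|[p,x]\|<\epsilon\ \text{ for all }x\in X.
\]
Its set of path components is an abelian group $KK_\epsilon(X,B)$ under
direct sum. If $X\subseteq Y$ and $\delta\leq\epsilon$, inclusion gives a
\emph{forget control} map $KK_\delta(Y,B)\to KK_\epsilon(X,B)$. By
\cite[Theorem 1.1]{WY} there is an exact sequence
\begin{equation}\label{milnor}
0\to {\varprojlim}^1 KK_\epsilon(X,SB)\to KK(A,B)\to
\varprojlim KK_\epsilon(X,B)\to 0 .
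\end{equation}

We express nuclearity through approximate diagonals. Write
$\|\cdot\|_\wedge$ for the projective Banach space tensor norm, and put
$a\cdot(x\otimes y)\cdot b=ax\otimes yb$.

\begin{definition}\label{tower}
Let $X$ and $Y$ be finite sets of contractions in a unital $C^*$-algebra.
We say that $Y$ \emph{carries a $\delta$-diagonal for $X$} if some convex
combination $d=\sum_{y\in Y}\lambda_y\,y\otimes y^*$ satisfies
\[
\Big\|\sum_{y\in Y}\lambda_y yy^*-1\Big\|<\delta
\quad\text{and}\quad
\|x\cdot d-d\cdot x\|_\wedge<\delta\ \text{ for all }x\in X.
\]
A \emph{$\delta$-tower of height $N$} is a sequence
$X_1\subseteq\cdots\subseteq X_N$ of finite sets of contractions in which
each $X_{j+1}$ carries a $\delta$-diagonal for $X_j$.
\end{definition}

Haagerup's theorem \cite[Theorem 3.1]{Haagerup} implies that in a unital
nuclear $C^*$-algebra, every finite set of contractions is the base of a
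$\delta$-tower of height $N$, for all $\delta$ and $N$. We call the
following statement the \emph{dimension-free UCT}.
\begin{quote}
For each $\epsilon>0$ there are $N\geq1$ and $\delta\in(0,\epsilon]$ such
that, for every $\delta$-tower of height $N$ in a separable unital
nuclear $C^*$-algebra and every separable $B$ with $K_*(B)=0$, the map
$KK_\delta(X_N,B)\to KK_\epsilon(X_1,B)$ is zero.
\end{quote}
This statement would make both ends of \eqref{milnor} vanish when
$K_*(B)=0$, and so would solve the UCT problem. For matrix algebras it is
a perturbation of an elementary fact. If $X_2$ carries an \emph{exact}
diagonal for $X_1$, then averaging moves a cycle into the commutant of
the finite-dimensional algebra $C^*(X_1)$, where it is classified by
finitely many elements of $K_0(B)$. Our main theorem shows that nothing
like this survives perturbation.

\begin{theorem}\label{main}
There is a separable $C^*$-algebra $B$ with $K_*(B)=0$ and the following
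property. For every $N\geq1$ and $\delta\in(0,1/4]$ there is a
$\delta$-tower $X_1\subseteq\cdots\subseteq X_N$, consisting of unitaries
in a matrix algebra, such that:
\begin{enumerate}[(i)]
\item the image of $KK_\delta(X_N,\C)\to KK_{1/4}(X_1,\C)$ has infinite
rank;
\item the map $KK_\delta(X_N,B)\to KK_{1/4}(X_1,B)$ is not zero.
\end{enumerate}
In particular, the dimension-free UCT is false.
\end{theorem}

The groups are unchanged if the matrix algebra is embedded unitally in a
larger nuclear algebra. All these towers can therefore be placed in the
universal UHF algebra, or in $\mathcal{O}_2$.

One can weaken the dimension-free UCT by letting the constants depend on
the cardinality of $X_1$. For towers of fixed height, the accuracy must
then be at least exponentially small in $1/\epsilon$.

\begin{theorem}\label{main2}
For every $N\geq1$ there is $c>0$ with the following property. For all
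sufficiently small $\epsilon>0$ and $\delta=\exp(-c/\epsilon)$, there is
a $\delta$-tower of height $N$, consisting of unitaries in a matrix
algebra, such that $X_1$ has at most four elements and both conclusions
of Theorem \ref{main} hold with $KK_{1/4}$ replaced by $KK_\epsilon$.
\end{theorem}

\subsection{Chains of projections and earlier work}

Both theorems rest on the following statement about matrices.

\begin{theorem}\label{chain}
Let $L\geq2$ and $\gamma>0$. There are finite-dimensional Hilbert spaces
$C_1,\dots,C_L$ and $(H_k)_{k\geq1}$, and projections
\[
P_0^{(k)}\in\BB(H_k\otimes C_1),\qquad
P_j\in\BB(C_j\otimes C_{j+1}),\qquad
P_L^{(l)}\in\BB(C_L\otimes H_l),
\]
for $0<j<L$ and $k,l\geq1$, with the following properties. Regard
$P_0=P_0^{(k)},P_1,\dots,P_{L-1},P_L=P_L^{(l)}$ as operators on
$H_k\otimes C_1\otimes\cdots\otimes C_L\otimes H_l$. Then:
\begin{enumerate}[(i)]
\item $\|[P_i,P_j]\|<\gamma$ for all $i,j$;
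\item $\sum_j(1-P_j)$ has no spectrum in $(0,1/4)$;
\item if $m(k,l)$ is the dimension of the intersection of the ranges of
the $P_j$, then the matrix $(m(k,l))_{k,l}$ has infinite rank.
\end{enumerate}
\end{theorem}

The middle of the chain is independent of $k$ and $l$. If the projections
commuted exactly, the decomposition of Bravyi and Vyalyi \cite{BV} would
bound the rank in (iii) by $\dim C_1$. The closest precedent we know is
due to Aharonov, Harrow, Landau, Nagaj, Szegedy and Vazirani \cite{AHL}.
They use quantum expanders to build a gapped chain of four particles with
unbounded entanglement across a fixed middle. We need the middle to be
arbitrarily long, and the projections to commute almost. In the positive
direction, Kitaev \cite{Kitaev} has shown that finite-dimensional
approximate $C^*$-algebras are close to genuine ones, with dimension-free
bounds.

The use of a Kazhdan projection to obstruct the UCT goes back to
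Skandalis \cite{Skandalis}, whose examples are not nuclear. Ozawa
\cite{Ozawa} recently used such projections to show that the hyperfinite
II$_1$ factor is not quasidiagonal. Here the obstruction is made to pass
through arbitrarily many approximate diagonals. Our towers imitate a
crossed product by $\Z/2$. This is suggested by the reduction of the UCT
problem to crossed products by finite cyclic groups, due to Barlak and
Szab\'o \cite[Theorem 4.17]{BS} following Kirchberg. For other recent
treatments of the sequence \eqref{milnor}, see \cite{Bunke,Carrion}.

\subsection{Discussion of proofs}

We start with an infinite, residually finite group $\Gamma$ generated by
$2L$ finite subgroups arranged around a circle. Subgroups that are not
neighbours commute, and the averaging projections of neighbours almost
commute. If any one subgroup is left out, the others generate a finite
group. Folding the circle onto an interval gives subgroups
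$K_0,\dots,K_L$.

Let $\pi$ and $\rho$ be representations of $\Gamma$. We tensor
$\pi\otimes\rho$ with a fixed finite-dimensional representation and apply
Fell's absorption principle repeatedly. In the resulting representation,
$K_j$ acts on only two adjacent tensor factors. Only $K_0$ sees $\pi$,
and only $K_L$ sees $\rho$. The space of invariant vectors still compares
$\pi$ with $\rho$, which gives Theorem \ref{chain}.

The product of the symmetries $2P_j-1$ in the middle of the chain is
close to a symmetry $v$. Conjugation by $v$ moves the algebra of the
first $j$ factors almost into that of the first $j+1$ factors, and this
produces a tower. The last projection $P_L$ is a controlled cycle for the
top of the tower. The first projection $P_0$, together with $v$, defines
an index for cycles at the bottom. Up to a matrix of finite rank, the
index is a nonzero multiple of the matrix in Theorem \ref{chain}.

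\subsection{Notation and conventions}

Tensor products of $C^*$-algebras are minimal, and $SB=C_0(\R)\otimes B$.
An element of a tensor product of unital algebras is \emph{supported} on
some of the factors if it lies in the tensor product of those factors.
Representations of groups are unitary. The rank of an infinite integer
matrix is the dimension of the rational span of its columns. We write
$\chi$ for the characteristic function of $(1/2,\infty)$.

Our construction depends on an integer $L\geq2$ and a prime $q\geq17$. We
put $\eta=q^{-1/2}$. The notation $a\approx b$ means that
$\|a-b\|\leq C\eta$ for a constant $C$ depending only on $L$. From
Section \ref{tower sec} on, $q$ is assumed sufficiently large in terms of
$L$.

\subsection{Outline of the paper}

Section \ref{group sec} is background on the group $\Gamma$. Section
\ref{local sec} contains the main construction and the proof of Theorem
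\ref{chain}. Section \ref{tower sec} builds the towers. Section
\ref{index sec} defines and computes the index. Section \ref{coeff sec}
constructs the coefficient algebra and proves Theorems \ref{main} and
\ref{main2}.

\section{A group built on a circle}\label{group sec}

The group in this section is of the Kac--Moody--Steinberg kind studied by
Ershov and Jaikin-Zapirain \cite{EJ}. The estimates come from that paper
and from the work of Dymara and Januszkiewicz \cite{DJ}. We include the
short proofs.

Put $m=2L$, and index rows, columns and variables by $\Z/m$. Writing
$e_{ij}$ for matrix units, define
\[
x_i=1+t_i\,e_{i,i+1}\in SL_m\big(\F_q[t_0,\dots,t_{m-1}]\big),
\qquad i\in\Z/m .
\]
Let $\Gamma$ be the group generated by all the $x_i$. For
$I\subseteq\Z/m$, let $\Gamma_I$ be generated by the $x_i$ with $i\in I$.
Each $x_i$ has order $q$, and $x_i$ commutes with $x_j$ unless
$j=i\pm1$. The commutator of $x_i$ and $x_{i+1}$ is
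$1+t_it_{i+1}e_{i,i+2}$, which has order $q$ and commutes with both.

\begin{lemma}\label{group lem}
\begin{enumerate}[(i)]
\item For each $I$ there is a homomorphism $\Gamma\to\Gamma_I$ that fixes
$x_i$ for $i\in I$ and sends the other generators to $1$.
\item If $I\neq\Z/m$, the order of $\Gamma_I$ divides $q^{m(m-1)/2}$.
\item The set $\mathcal{R}$ of equivalence classes of finite-dimensional
irreducible representations of $\Gamma$ that factor through finite
quotients is countably infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), set $t_i=0$ for $i\notin I$.

For (ii), we may rotate the indices so that $m-1\notin I$. Then
$\Gamma_I$ lies in the group of upper unitriangular matrices whose
$(i,j)$ entry belongs to $\F_q\,t_it_{i+1}\cdots t_{j-1}$ for
$0\leq i<j<m$. This group has order $q^{m(m-1)/2}$.

For (iii), the trace of $x_0x_1\cdots x_{m-1}$ is $m+t_0\cdots t_{m-1}$.
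This is transcendental over $\F_q$, so the element has infinite order.
Reducing modulo powers of the ideal $(t_0,\dots,t_{m-1})$ shows that
$\Gamma$ is residually finite. Thus the elements of $\mathcal{R}$
separate the points of an infinite group and each has finite image, so
there are infinitely many. There are only countably many because $\Gamma$
is finitely generated.
\end{proof}

Let $D=C^*(\Gamma)$ be the full group $C^*$-algebra, and let
$E_i=q^{-1}\sum_{k=0}^{q-1}x_i^k\in D$ be the averaging projections.

\begin{lemma}\label{gap lem}
We have $\|[E_i,E_j]\|\leq\eta$ for all $i,j$. For each
$I\subseteq\Z/m$, the element $\Delta_I=\sum_{i\in I}(1-E_i)$ has no
spectrum in $(0,1-2\eta)$.
\end{lemma}

\begin{proof}
Represent $D$ faithfully, and put $F_i=1-E_i$. Split the Hilbert space
into eigenspaces for the commutator of $x_i$ and $x_{i+1}$. Where the
eigenvalue is $1$, the projections $E_i$ and $E_{i+1}$ commute. Elsewhere
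$E_ix_{i+1}^kE_i=0$ for $0<k<q$, so $E_iE_{i+1}E_i=q^{-1}E_i$. On that
part $\|E_iE_{i+1}\|\leq\eta$, which gives $\|[E_i,E_{i+1}]\|\leq\eta$
and $F_i+F_{i+1}\geq1-\eta$. This proves the first claim.

It also shows that $(F_i+F_{i+1})^2\geq(1-\eta)(F_i+F_{i+1})$ on the
whole space, that is,
\[
F_iF_{i+1}+F_{i+1}F_i\geq-\eta(F_i+F_{i+1}).
\]
If $i$ and $j$ are not neighbours then $F_iF_j\geq0$. Each index has two
neighbours, so expanding the square gives
$\Delta_I^2\geq(1-2\eta)\Delta_I$.
\end{proof}

\section{Making a tensor product local}\label{local sec}

We keep the notation of Section \ref{group sec}. Our aim here is to make
$\Gamma$ act locally on a chain whose two ends carry arbitrary
representations.

For $0\leq j\leq L$, let $K_j$ be generated by $x_j$ and $x_{-j}$. These
two elements commute, as $m$ is even. The groups $K_j$ generate $\Gamma$,
and $K_i$ commutes with $K_j$ whenever $|i-j|\geq2$. Let
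$\Gamma_{\geq j}$ be generated by the $K_i$ with $i\geq j$, and let
$\Gamma_{<j}$ be generated by those with $i<j$. For $1\leq j\leq L$ both
groups are finite by Lemma \ref{group lem}. For such $j$ define
\[
C_j^+=\ell^2(\Gamma_{\geq j}),\qquad C_j^-=\ell^2(\Gamma_{<j}),\qquad
C_j=C_j^+\otimes C_j^- .
\]
Let $\lambda_j^\pm$ be the representation of $\Gamma$ on $C_j^\pm$
obtained by composing the homomorphism of Lemma \ref{group lem}(i) with
the left regular representation. Let $u$ be the canonical representation
of $\Gamma$ in $D$.

\begin{lemma}\label{fell lem}
Number the factors of
$D\otimes\BB(C_1^+)\otimes\cdots\otimes\BB(C_L^+)$ from $0$ to $L$. The
representation $u\otimes\lambda_1^+\otimes\cdots\otimes\lambda_L^+$ is
conjugate, by a unitary in this algebra, to a representation $\alpha^+$
such that $\alpha^+(K_j)$ is supported on factors $j$ and $j+1$ for
$j<L$, and $\alpha^+(K_L)$ is supported on factor $L$.
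\end{lemma}

\begin{proof}
For $0\leq k\leq L$ we construct a conjugate $\alpha_k$ of
$u\otimes\lambda_1^+\otimes\cdots\otimes\lambda_k^+$ such that:
\begin{enumerate}[(a)]
\item $\alpha_k(K_j)$ is supported on factors $j$ and $j+1$, for $j<k$;
\item $\alpha_k(\Gamma_{\geq k})$ is supported on factor $k$.
\end{enumerate}
Take $\alpha_0=u$. Given $\alpha_k$ with $k<L$, let $e_g$ be the
projection onto the basis vector of $C^+_{k+1}$ indexed by $g$, and put
\[
V=\sum_{g\in\Gamma_{\geq k+1}}\alpha_k(g)^*\otimes e_g,\qquad
\alpha_{k+1}=V(\alpha_k\otimes\lambda_{k+1}^+)V^* .
\]
By (b), the unitary $V$ is supported on factors $k$ and $k+1$. We check
the three kinds of group element in turn.

If $h\in\Gamma_{\geq k+1}$, then
$\alpha_k(hg)^*\alpha_k(h)\alpha_k(g)=1$ for all $g$. Hence
$\alpha_{k+1}(h)=1\otimes\lambda^+_{k+1}(h)$. This is Fell's absorption
principle, and it gives (b).

If $h\in K_k$, then $\lambda^+_{k+1}(h)=1$ and $\alpha_k(h)$ is supported
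on factor $k$. Hence $\alpha_{k+1}(h)$ is supported on factors $k$ and
$k+1$.

If $h\in K_j$ with $j<k$, then again $\lambda^+_{k+1}(h)=1$. As $h$
commutes with $\Gamma_{\geq k+1}$, the operator $\alpha_k(h)\otimes1$
commutes with $V$. Hence $\alpha_{k+1}(h)=\alpha_k(h)\otimes1$, which
completes the proof of (a).

We take $\alpha^+=\alpha_L$.
\end{proof}

The same argument, run from right to left, gives a conjugate $\alpha^-$
of $\lambda_1^-\otimes\cdots\otimes\lambda_L^-\otimes u$. With the
factors numbered from $1$ to $L+1$, the group $\alpha^-(K_j)$ is
supported on factors $j$ and $j+1$ for $j>0$, and $\alpha^-(K_0)$ on
factor $1$. From now on put
\[
A=\BB(C_1\otimes\cdots\otimes C_L),\qquad
\tau=\bigotimes_{j=1}^L(\lambda_j^+\otimes\lambda_j^-).
\]
Regrouping the factors of $\alpha^+\otimes\alpha^-$ gives a
representation
\[
\sigma:\Gamma\to D\otimes\BB(C_1)\otimes\cdots\otimes\BB(C_L)\otimes D
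=D\otimes A\otimes D
\]
that is unitarily conjugate to $u\otimes\tau\otimes u$. Number these
factors from $0$ to $L+1$, and define
\[
P_j=\sigma(E_jE_{-j}),\qquad 0\leq j\leq L.
\]
Then $P_j$ is a projection supported on factors $j$ and $j+1$. In
particular
\[
P_0\in D\otimes\BB(C_1),\qquad P_1,\dots,P_{L-1}\in A,\qquad
P_L\in\BB(C_L)\otimes D.
\]

Given $\pi,\rho\in\mathcal{R}$, we may apply
$\pi\otimes\mathrm{id}\otimes\rho$ to these projections. For
$J\subseteq\{0,\dots,L\}$, let $m_J(\pi,\rho)$ be the dimension of the
intersection of the ranges of the resulting matrices with $j\in J$.

\begin{proposition}\label{chain prop}
\begin{enumerate}[(i)]
\item $\|[P_i,P_j]\|\leq4\eta$ for all $i,j$.
\item For each $J$, the element $\sum_{j\in J}(1-P_j)$ has no spectrum in
$(0,1/4)$.
\item If $J\neq\{0,\dots,L\}$, the matrix $m_J$ has rank at most one.
\item If $J=\{0,\dots,L\}$, the matrix $m_J$ has infinite rank.
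\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from Lemma \ref{gap lem}. For (ii), let
$I=\{\pm j: j\in J\}$. In any representation,
$\sum_{j\in J}(1-E_jE_{-j})$ dominates $\frac12\Delta_I$ and has the same
kernel. Now use Lemma \ref{gap lem} and $\eta<1/4$.

For (iii), choose $j\notin J$. The $P_i$ with $i<j$ are supported on
factors $0,\dots,j$, and those with $i>j$ on factors $j+1,\dots,L+1$. The
intersection of the ranges is therefore a tensor product of a space
depending only on $\pi$ and a space depending only on $\rho$.

For (iv), the intersection is the space of $\Gamma$-invariant vectors, so
\[
m_J(\pi,\rho)=\dim(\pi\otimes\tau\otimes\rho)^\Gamma .
\]
This is the multiplicity of $\overline{\pi}$ in $\tau\otimes\rho$, and
also that of $\overline{\rho}$ in $\pi\otimes\tau$. As $\tau$ is
finite-dimensional with finite image, every row and every column is
nonzero and finitely supported. If the columns spanned a
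finite-dimensional space, they would all be supported in one finite set
of rows. The remaining rows would vanish, which is impossible as
$\mathcal{R}$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
Choose $q$ with $4\eta<\gamma$, enumerate $\mathcal{R}$, and apply
Proposition \ref{chain prop}.
\end{proof}

\section{Towers of approximate diagonals}\label{tower sec}

We keep the notation of Section \ref{local sec}, and put $N=L-1$. In this
section we build a tower of height $N$ in $A$ that almost commutes with
$P_L$.

Let $s_j=2P_j-1$, and put $w=s_1s_2\cdots s_{L-1}\in A$. Proposition
\ref{chain prop}(i) gives $w\approx w^*$, so
$(\mathrm{Re}\,w)^2\approx1$. Therefore
\[
v=\mathrm{sign}(\mathrm{Re}\,w)\in A
\]
is a self-adjoint unitary with $v\approx w$.

Let $n=\dim C_1$. By Lemma \ref{group lem}, $n$ is a power of $q$ and
$1<n\leq q^{m^2}$. Fix orthonormal bases of the spaces $C_j$, and write
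$A_j=\BB(C_1\otimes\cdots\otimes C_j)\subseteq A$. Let $G_j$ be the
finite group of monomial matrices in $A_j$ whose nonzero entries are
$n$th roots of unity. It spans $A_j$, and $G_j\subseteq G_{j+1}$. Define
\[
X_j=G_j\cup vG_j,\qquad 1\leq j\leq N.
\]

\begin{proposition}\label{tower prop}
There is a constant $\kappa$, depending only on $L$, such that for every
$\delta>\kappa\eta$:
\begin{enumerate}[(i)]
\item $X_1\subseteq\cdots\subseteq X_N$ is a $\delta$-tower;
\item $\|[P_L,x]\|<\delta$ for all $x\in X_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $j<N$, and put
\[
d_0=\frac{1}{|G_{j+1}|}\sum_{g\in G_{j+1}}g\otimes g^*,\qquad
d=\tfrac12(d_0+v\cdot d_0\cdot v).
\]
Then $d$ is a convex combination of tensors $y\otimes y^*$ with
$y\in X_{j+1}$. These elements are unitary, so the first condition in
Definition \ref{tower} holds exactly. We have $\|d_0\|_\wedge\leq1$, and
$a\cdot d_0=d_0\cdot a$ for all $a\in G_{j+1}$, hence for all
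$a\in A_{j+1}$. As $v^2=1$, we also have $v\cdot d=d\cdot v$.

Let $g\in G_j$. Then $g$ commutes with $s_i$ for $i>j$, so
\[
vgv\approx wgw^*=s_1\cdots s_j\,g\,s_j\cdots s_1\in A_{j+1}.
\]
It follows that
\[
\|g\cdot d-d\cdot g\|_\wedge
=\tfrac12\|(vgv)\cdot d_0-d_0\cdot(vgv)\|_\wedge
\leq\|vgv-wgw^*\|\leq2\|v-w\| .
\]
The same bound holds for $vg$, because $v\cdot d=d\cdot v$. This proves
(i).

For (ii), the projection $P_L$ is supported on factors $L$ and $L+1$, so
it commutes with $G_N$. Moreover $[P_L,v]\approx[P_L,w]\approx0$.
\end{proof}

Only a small part of $X_1$ will be needed to define the index. Label the
basis of $C_1$ as $(\xi_k)_{k\in\Z/n}$, and define $T,Z,M\in G_1$ by
\[
T\xi_k=\xi_{k+1},\qquad Z\xi_k=\exp(2\pi ik/n)\,\xi_k,\qquad
M\xi_k=\xi_{2k}.
\]
Here $M$ is unitary because $n$ is odd.

\begin{definition}
A finite set $X\subseteq A$ and a number $\epsilon>0$ form an
\emph{admissible pair} if, for all separable $B$ and all
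$p\in\PP_\epsilon(X,B)$,
\[
\|[p,v]\|\leq\tfrac14\quad\text{and}\quad
\|[p,T^aZ^b]\|\leq\tfrac14\ \text{ for all }a,b\in\Z/n.
\]
\end{definition}

\begin{lemma}\label{adm lem}
The pair $(X_1,1/4)$ is admissible. So is $(\{T,Z,M,v\},\epsilon)$,
provided that $24\,\epsilon\lceil\log_2n\rceil\leq1$.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, note that $MTM^*=T^2$ and
$M^*ZM=Z^2$. Thus $T^{2a}=MT^aM^*$ and $T^{2a+1}=MT^aM^*T$. By induction
on the number of binary digits, each power of $T$ is a product of at most
$3\lceil\log_2n\rceil$ factors from $\{T,M,M^*\}$. The same argument
applies to $Z$. Hence
$\|[p,T^aZ^b]\|\leq6\epsilon\lceil\log_2n\rceil\leq1/4$.
\end{proof}

\section{An index for controlled cycles}\label{index sec}

In this section $(X,\epsilon)$ is an admissible pair. We use $P_0$ to
define an index on $KK_\epsilon(X,B)$, and evaluate it on $P_L$.

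As $s_0v\approx(s_0v)^*$, the spectral projection $f$ of
$\mathrm{Re}(s_0v)$ for the positive half-line satisfies
\begin{equation}\label{f approx}
f\in D\otimes A,\qquad
f\approx\tfrac12(1+s_0v)\approx\tfrac12(1+s_0s_1\cdots s_{L-1}).
\end{equation}
Since $A$ is a matrix algebra, we may regard elements of
$\PP_\epsilon(X,B)$ as projections in $A\otimes M(B\otimes\K)$, where now
$\K=\K(\C^2\otimes\ell^2)$ and $e$ is the projection onto the first copy
of $\ell^2$. Both $f$ and such a projection then lie in
$D\otimes A\otimes M(B\otimes\K)$.

We use the usual difference construction. Two projections $a,b$ in a
$C^*$-algebra that agree modulo an ideal $I$ define a class
$[a]-[b]\in K_0(I)$. This class is natural, homotopy invariant, additive
under orthogonal sums, and unchanged when $a$ and $b$ are conjugated by
the same isometry.

\begin{lemma}\label{index lem}
The formula $\mathrm{Ind}[p]=[\chi(fpf)]-[fe]$ defines a homomorphism
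\[
\mathrm{Ind}:KK_\epsilon(X,B)\to K_0(D\otimes A\otimes B\otimes\K)
=K_0(D\otimes B)
\]
that is natural for $*$-homomorphisms in the variable $B$.
\end{lemma}

\begin{proof}
Let $p\in\PP_\epsilon(X,B)$. The average of the conjugates of $p$ by the
unitaries $T^aZ^b$ is within $1/4$ of $p$. It commutes with
$D\otimes\BB(C_1)$, and so with $s_0$. Hence $\|[s_0,p]\|\leq1/2$, and
$\|[s_0v,p]\|\leq3/4$. By \eqref{f approx}, $\|[f,p]\|<1/2$ once $q$ is
large. Therefore
\[
\|(fpf)^2-fpf\|=\|fp(1-f)pf\|\leq\|[f,p]\|^2<\tfrac14 .
\]
So $\chi(fpf)$ is a projection that depends continuously on $p$. It
agrees with $fe$ modulo $D\otimes A\otimes B\otimes\K$, and thus
$\mathrm{Ind}$ is well defined.

The sum of $p$ and $p'$ in $KK_\epsilon(X,B)$ is represented by
$V_1pV_1^*+V_2p'V_2^*$, where $V_1,V_2$ are isometries on $\ell^2$ with
complementary ranges. These commute with $f$ and $e$, so $\mathrm{Ind}$
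is additive. A $*$-homomorphism $B\to B'$ acts on cycles by fixing $e$
and acting on $p-e$, so naturality follows from that of the functional
calculus.
\end{proof}

Since $[f,P_L]\approx0$, we may define
\[
\theta=[\chi(fP_Lf)]\in K_0(D\otimes A\otimes D)=K_0(D\otimes D).
\]
For $\pi,\rho\in\mathcal{R}$, let $\theta(\pi,\rho)\in\Z$ be the image of
$\theta$ under $(\pi\otimes\rho)_*$.

\begin{proposition}\label{rank prop}
The matrix $(\theta(\pi,\rho))_{\pi,\rho\in\mathcal{R}}$ has infinite
rank.
\end{proposition}

\begin{proof}
Fix $\pi$ and $\rho$, and work in the finite-dimensional representation
$\pi\otimes\mathrm{id}\otimes\rho$. None of the constants below depends
on $\pi$ or $\rho$.

We first find commuting projections $P'_j\approx P_j$. Suppose that
$P'_0,\dots,P'_{j-1}$ have been chosen. Average $P_j$ under conjugation
by the finite group generated by the symmetries $s'_i=2P'_i-1$ with
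$i<j$. The result is $\approx P_j$ and commutes with the earlier
projections. Applying $\chi$ gives $P'_j$.

For each $J$, the matrix $\sum_{j\in J}(1-P'_j)$ has integer spectrum.
For large $q$ it is at distance less than $1/8$ from
$\sum_{j\in J}(1-P_j)$, which has no spectrum in $(0,1/4)$. Comparing
eigenvalues shows that the two kernels have the same dimension. Thus
\begin{equation}\label{ranks}
\mathrm{Tr}\prod_{j\in J}P'_j=m_J(\pi,\rho).
\end{equation}

By \eqref{f approx}, we have
$\chi(fP_Lf)\approx\frac12(1+s'_0\cdots s'_{L-1})P'_L$. Both sides are
projections, so for large $q$ they have equal traces. Expanding the
product and using \eqref{ranks} gives
\[
2\,\theta(\pi,\rho)=m_{\{L\}}(\pi,\rho)+
\sum_{J\subseteq\{0,\dots,L-1\}}(-1)^{L-|J|}\,2^{|J|}\,
m_{J\cup\{L\}}(\pi,\rho).
\]
By Proposition \ref{chain prop}, the term with $J=\{0,\dots,L-1\}$ has
infinite rank, and each of the finitely many other terms has rank at most
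one.
\end{proof}

\begin{proposition}\label{scalar prop}
Suppose that $X\subseteq X_N$ and $\kappa\eta<\delta\leq\epsilon$. Then
the image of $KK_\delta(X_N,\C)\to KK_\epsilon(X,\C)$ has infinite rank.
\end{proposition}

\begin{proof}
For $\rho\in\mathcal{R}$, embed the space of $\rho$ isometrically in the
kernel of $e$, and put $p_\rho=e+(\mathrm{id}\otimes\rho)(P_L)$.
Proposition \ref{tower prop} shows that
$p_\rho\in\PP_\delta(X_N,\C)$. Consider the homomorphism
\[
KK_\epsilon(X,\C)\xrightarrow{\ \mathrm{Ind}\ }K_0(D)
\xrightarrow{\ (\pi_*)\ }\prod_{\pi\in\mathcal{R}}\Z .
\]
It sends $[p_\rho]$ to the column $(\theta(\pi,\rho))_\pi$, so the claim
follows from Proposition \ref{rank prop}.
\end{proof}

\section{Coefficients with trivial $K$-theory}\label{coeff sec}

It remains to carry the cycle $P_L$ into an algebra with zero $K$-theory
without losing its index. Call a class in $K_*(E\otimes C)$
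\emph{decomposable} if it lies in the image of the external product
$K_*(E)\otimes K_*(C)\to K_*(E\otimes C)$. The next lemma is an
application of Schochet's geometric resolutions \cite{Schochet}.

\begin{lemma}\label{res lem}
There are a separable $C^*$-algebra $B_0$ with $K_*(B_0)=0$ and a
$*$-homomorphism $\iota:S^4D\to B_0$ such that every element in the
kernel of
\[
(\mathrm{id}\otimes\iota)_*:K_*(D\otimes S^4D)\to K_*(D\otimes B_0)
\]
has a nonzero integer multiple that is decomposable.
\end{lemma}

\begin{proof}
Let $C$ be any separable $C^*$-algebra. Every class in $K_1(SC)$ is the
image of a generator under a $*$-homomorphism $C_0(\R)\to SC\otimes\K$.
Suspending the corresponding statement for $K_1(C)$ gives the same for
$K_0(SC)$, with domain $C_0(\R^2)$. Taking an orthogonal sum over a set
of generators, we obtain a $*$-homomorphism $\phi:F\to SC\otimes\K$ that
is surjective on $K$-theory, where $F$ is a countable direct sum of
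copies of $C_0(\R)$ and $C_0(\R^2)$. If $K_*(C)$ is free we use a basis,
so that $\phi_*$ is bijective.

The mapping cone $C'$ of $\phi$ fits into a semisplit extension
\[
0\to S^2C\otimes\K\to C'\to F\to0
\]
whose boundary map is $\phi_*$ up to sign. Let $j_C:S^2C\to C'$ be the
corner inclusion. We apply the six-term sequence to this extension and to
its tensor product with $D$. As $K_*(D\otimes F)=K_*(D)\otimes K_*(F)$,
we find that:
\begin{enumerate}[(a)]
\item $K_*(C')\to K_*(F)$ is injective with image $\ker\phi_*$, so
$K_*(C')$ is free;
\item the kernel of $(\mathrm{id}\otimes j_C)_*$ on $K_*(D\otimes S^2C)$
consists of decomposable classes.
\end{enumerate}

Apply this construction to $D$, and then to $D'$. Put $B_0=(D')'$ and
$\iota=j_{D'}\circ S^2j_D$. By (a), $K_*(B_0)=0$.

Suppose that $(\mathrm{id}\otimes\iota)_*x=0$, and put
$y=(\mathrm{id}\otimes S^2j_D)_*x$. By (b), $y$ is the image of some
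$\tilde y\in K_*(D)\otimes K_*(S^2D')$. Let $F$ be the algebra used to
construct $D'$. By exactness, $\tilde y$ maps to zero in
$K_*(D)\otimes K_*(S^2F)=K_*(D\otimes S^2F)$. This map is rationally
injective by (a), so $k\tilde y=0$ for some $k\geq1$. Thus $ky=0$, and
$kx$ is decomposable by (b) and Bott periodicity.
\end{proof}

\begin{proposition}\label{coeff prop}
Let $(X,\epsilon)$ be admissible, with $X\subseteq X_N$ and
$\kappa\eta<\delta\leq\epsilon$. Then the map
$KK_\delta(X_N,B_0)\to KK_\epsilon(X,B_0)$ is not zero.
\end{proposition}

\begin{proof}
Choose a projection $\beta\in M_r(C_0(\R^4)^+)$, with scalar part
$\beta_\infty$, such that $b=[\beta]-[\beta_\infty]$ generates
$K_0(C_0(\R^4))$. Embed $\C^r$ isometrically in $\C^2\otimes\ell^2$,
sending the range and kernel of $\beta_\infty$ into those of $e$. Then
\[
p=e+P_L\otimes(\beta-\beta_\infty)
\]
is a projection: on $\C^r$ it equals
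$P_L\otimes\beta+(1-P_L)\otimes\beta_\infty$, and on the complement it
equals $e$. By Proposition \ref{tower prop} it lies in
$\PP_\delta(X_N,S^4D)$.

We claim that $\mathrm{Ind}[p]$ is the external product $\theta\times b$.
For $t\in[0,1]$, put
\[
Q_t=\chi\big((1-t)P_L+t\,(fP_Lf+(1-f)P_L(1-f))\big)
\in D\otimes A\otimes D .
\]
This is a path of projections with $Q_0=P_L$ and $Q_t\approx P_L$. Its
endpoint $Q_1$ commutes with $f$, and $fQ_1=\chi(fP_Lf)$. The projections
$p_t=e+Q_t\otimes(\beta-\beta_\infty)$ satisfy $[f,p_t]\approx0$, so the
class $[\chi(fp_tf)]-[fe]$ is defined and independent of $t$. At $t=1$ it
is
\[
[fe+fQ_1\otimes(\beta-\beta_\infty)]-[fe]=\theta\times b,
\]
as claimed.

Suppose that $\iota_*[p]$ vanishes in $KK_\epsilon(X,B_0)$. By naturality
of the index, $(\mathrm{id}\otimes\iota)_*(\theta\times b)=0$. Lemma
\ref{res lem} and Bott periodicity then show that a nonzero multiple of
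$\theta$ is decomposable. On applying $(\pi\otimes\rho)_*$, a product of
two $K_0$-classes gives a matrix of rank at most one, and a product of
two $K_1$-classes gives zero. Hence $(\theta(\pi,\rho))$ has finite rank,
contradicting Proposition \ref{rank prop}.
\end{proof}

We can now complete the proofs. Let $B$ be the direct sum of the algebras
$B_0$ over the countably many choices of $L$ and $q$. Then $B$ is
separable and $K_*(B)=0$. Each $B_0$ is a retract of $B$, so Proposition
\ref{coeff prop} also holds with $B$ in place of $B_0$.

\begin{proof}[Proof of Theorem \ref{main}]
Given $N$ and $\delta$, put $L=N+1$. Choose $q$ large enough for the
preceding results, and so that $\kappa q^{-1/2}<\delta$. Proposition
\ref{tower prop} gives a $\delta$-tower, and $(X_1,1/4)$ is admissible by
Lemma \ref{adm lem}. Now apply Propositions \ref{scalar prop} and
\ref{coeff prop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
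Put $L=N+1$, $m=2L$ and $c=1/(200m^2)$. Given a small $\epsilon$, let
$a=1/(48m^2\epsilon)$, and use Bertrand's postulate to choose a prime $q$
with $2^{a-2}\leq q\leq2^a$. Since $n\leq q^{m^2}$,
\[
\lceil\log_2n\rceil\leq\frac{1}{48\epsilon}+1\leq\frac{1}{24\epsilon}.
\]
Hence $Y=\{T,Z,M,v\}$ and $\epsilon$ form an admissible pair by Lemma
\ref{adm lem}. As $(\log2)/96>1/200$, for all sufficiently small
$\epsilon$ we have
\[
\kappa q^{-1/2}\leq2\kappa\cdot2^{-a/2}<\exp(-c/\epsilon)=\delta
\leq\epsilon .
\]
Replace $X_1$ by its subset $Y$ in the tower of Proposition
\ref{tower prop}. The result is still a $\delta$-tower, and Propositions
\ref{scalar prop} and \ref{coeff prop} apply with $X=Y$.
\end{proof}

\begin{remark}
In Theorem \ref{main} the base $X_1$ changes with $N$ and $\delta$. In
Theorem \ref{main2} its cardinality is bounded, but $\epsilon$ tends to
zero with $\delta$. To contradict the UCT one would need a single base
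and a single tolerance, with classes surviving from an infinite tower
whose accuracy tends to zero. We do not know whether such a tower exists.
\end{remark}

\end{document}
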